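\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\conF}{{\mathsf F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\chssm}{{\check s_{\mathrm{SM}}}}
\newcommand{\chsma}{{\check s_{\mathrm{Ma}}}}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\title{Positivity of Segre-MacPherson classes via quadric sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann, and Su proved that, in a complex
nonsingular variety with globally generated tangent bundle, the
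Segre-Mather class of a closed subvariety and the
Segre-Schwartz-MacPherson class of an affinely embedded smooth
subvariety alternate in sign. We give a classical proof of their theorem
in its full generality, with no use of characteristic cycles,
$\mathcal D$-modules, or perverse sheaves. Expand the indicator function
of a smooth affine subvariety of $\Pbb^N$ in local Euler obstructions. We
show that the coefficient of a boundary point is, up to the expected sign,
the amount by which the top Betti number of a quadric section drops when
the quadric is made to pass through that point. Ordinary Morse theory
shows that this amount is non-negative, and the theorem follows by slicing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
We work over $\C$. Varieties are reduced and irreducible, and need not be
complete or quasi-projective. Let $Z$ be a closed subvariety of a
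nonsingular variety $X$, and let $c_*\colon\conF(Z)\to A_*(Z)$ be
MacPherson's transformation from constructible functions to the Chow group
(\cite{Mac74}, \cite[Example~19.1.7]{Ful84}). Multiplying the
$i$-dimensional part of $c_*(\varphi)$ by $(-1)^i$ gives a class
$\check c_*(\varphi)$, and the {\em signed Segre-MacPherson class\/} of
$\varphi$ is
\[
\check s_*(\varphi,X):=c(T^*X|_Z)^{-1}\cap\check c_*(\varphi)\in A_*(Z)\,.
\]
It is denoted $\chsma(Y,X)$ when $\varphi$ is the local Euler obstruction
$\Eu_Y$ of a closed subvariety $Y\subseteq Z$, and $\chssm(U,X)$ when
$\varphi$ is the indicator function $\one_U$ of a locally closed subset
$U\subseteq Z$. As in \cite{AMSS22}, a class is {\em effective\/} if some
nonzero cycle with non-negative coefficients represents it.

The purpose of this note is to give a simpler proof of the following result
of Aluffi, Mihalcea, Sch\"urmann, and Su.

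\begin{theorem}[{\cite[Theorem~1.1]{AMSS22}}]\label{thm:main}
Suppose that $TX$ is generated by its global sections.

(a) For every closed subvariety $Z\subseteq X$, the class
$(-1)^{\dim Z}\chsma(Z,X)$ is effective in $A_*(Z)$.

(b) For every smooth locally closed subvariety $U\subseteq Z$ whose
inclusion in $Z$ is an affine morphism, the class
$(-1)^{\dim U}\chssm(U,X)$ is effective in $A_*(Z)$.
\end{theorem}

The proof in \cite{AMSS22} is brief, but rests on deep theories. Sabbah's
formula \cite{Sab85} identifies $\check s_*(\varphi,X)$ with the Segre class
of the characteristic cycle of $\varphi$. For~(b), the Riemann-Hilbert
correspondence, the local index theorem, and the exactness of direct images
under affine embeddings identify this cycle with the characteristic cycle
of a single holonomic $\mathcal D$-module. A variant in
\cite[Remark~2.3 and \S7]{AMSS22} uses the perversity of the extension by
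zero of $\C_U[\dim U]$, together with stratified Morse theory for
constructible sheaves \cite{Sch03}. These are the two earlier proofs known
to us.

\subsection{}
Part (a) can be read off the Nash blow-up, so the substance of the theorem
is in part~(b). Every $\varphi\in\conF(Z)$ has a unique expansion
\[
\varphi=\sum_Y e_Y(\varphi)\,\Eu_Y
\]
over the closed subvarieties $Y\subseteq Z$, and (b) follows from (a) once
the signs of the integers $e_Y(\one_U)$ are known.

\begin{theorem}\label{thm:signs}
Let $U$ be a smooth locally closed subset of a variety $Z$, of pure
dimension $n$, such that $U\hookrightarrow Z$ is affine. Then
$(-1)^{n-\dim Y}e_Y(\one_U)\ge0$ for every closed subvariety $Y\subseteq Z$.
\end{theorem}

This statement is equivalent to the effectivity of the characteristic cycle
used in \cite{AMSS22}, and the reduction to it is taken from there. Our
contribution is its proof. After localizing and slicing, $U$ is affine,
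$Z=\Pbb^N$, and $Y$ is a point $x\notin U$. Let $Q$ be a general quadric
and let $Q_x$ be a general quadric through $x$. We prove that
\begin{equation}\label{eq:key}
(-1)^n e_x(\one_U)=b_{n-1}(U\cap Q)-b_{n-1}(U\cap Q_x)\ge0\,,
\end{equation}
where $b_i$ denotes the $i$-th Betti number. There are three steps.
\begin{enumerate}
\item[(i)] A Chern class computation gives
$e_x(\one_U)=\chi(U\cap Q_x)-\chi(U\cap Q)$; \S\ref{ss:quadrics}.
\item[(ii)] The two sections have the same Betti numbers below degree $n-1$
by the Lefschetz hyperplane theorem, and no homology above it;
\S\ref{ss:betti}.
\item[(iii)] A compact piece of $U\cap Q_x$ survives when the quadric moves,
and the rest of $U\cap Q$ is made of cells of dimension at most $n-1$, which
cannot kill an $(n-1)$-cycle; \S\ref{ss:betti}.
\end{enumerate}
Thus the local topology of the singularities of $\overline U$ is never
examined. Beyond MacPherson's construction, which is needed to state the
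theorem, and basic algebraic geometry, we use only the Lefschetz theorem and
the Morse theory of the distance function on a manifold.

The individual steps have antecedents. Step (i) is a global counterpart of
the local formulas of Dubson and Kashiwara and of Brasselet, L\^e, and Seade
(\cite{BDK81}, \cite{BLS00}), and is closely related to Ernstr\"om's Radon
transform formula \cite{Ern94}. The slicing property of $\Eu$ is well known
\cite[Lemma~1.1]{PP95}. We derive both facts from the algebraic definition
of $\Eu$, by blowing up the Nash blow-up as in \cite{GS81} and \cite{LT81}.
The argument in (iii) is the one by which Siersma and Tib\u ar
\cite[Proposition~2.1]{ST04}, following Andreotti and Frankel \cite{AF59},
prove semicontinuity of the top Betti number of the general fiber of a
polynomial. To our knowledge these ideas have not previously been combined
to prove Theorem~\ref{thm:main}.

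\section{Euler obstructions via quadric sections}\label{sec:euler}

\subsection{The Nash blow-up}\label{ss:nash}
We recall MacPherson's construction; see \cite{Mac74}, \cite{GS81}, and
\cite[Examples~4.2.9 and~19.1.7]{Ful84}. Let $\nu\colon\tilde Y\to Y$ be the
Nash blow-up of a variety $Y$, with tautological bundle $\tilde T$. Then
\begin{equation}\label{eq:def}
\Eu_Y(y)=\int c(\tilde T)\cap s(\nu^{-1}(y),\tilde Y)\,,\qquad
c_*(\Eu_Y)=\nu_*\bigl(c(\tilde T)\cap[\tilde Y]\bigr)\,.
\end{equation}
The function $\Eu_Y$ equals $1$ at smooth points of $Y$ and is extended by
$0$ outside $Y$. It is compatible with restriction to open subsets, so
\begin{equation}\label{eq:local}
e_Y(\varphi)=e_{Y\cap\Omega}(\varphi|_\Omega)
\quad\text{for every open set $\Omega$ meeting $Y$.}
\end{equation}
If $Y$ is reduced and of pure dimension, $\Eu_Y$ denotes the sum of the Euler
obstructions of its components, and \eqref{eq:def} still holds. For a
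locally closed set $A$, the weighted Euler characteristic $\chi(A,\varphi)$
is the linear function of $\varphi$ with $\chi(A,\one_V)=\chi(A\cap V)$ for
$V$ locally closed. On a complete variety $Z$, push-forward to a point gives
$\int c_*(\varphi)=\chi(Z,\varphi)$.

Let $Y\subseteq\Pbb^N$ be closed, reduced, and of pure dimension. A
{\em model\/} of $Y$ is a proper birational morphism $\pi\colon\hat Y\to Y$,
with $\hat Y$ reduced, together with a subbundle $T\subseteq\pi^*T\Pbb^N$
which agrees with the tangent bundle of $Y$ on a dense open set. A model
factors through the Nash blow-up, and $T$ is the pull-back of $\tilde T$. By
the projection formula and the birational invariance of Segre classes
\cite[\S4.2]{Ful84}, any model may be used in~\eqref{eq:def}.

Blowing up a model gives another model, so we can make the inverse image of
a given nowhere dense closed subscheme a Cartier divisor. Suppose that
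$x\in\Pbb^N$ and that $E=\pi^{-1}(x)$ is a Cartier divisor, possibly empty.
Then \eqref{eq:def} gives
\begin{equation}\label{eq:punctured}
\Eu_Y(x)=\int_{\hat Y}\frac{c(T)\,E}{1+E}\,,\qquad
\chi(\Pbb^N\smallsetminus x,\Eu_Y)=\int_{\hat Y}\frac{c(T)}{1+E}\,,
\end{equation}
the second formula by subtracting the first from
$\chi(\Pbb^N,\Eu_Y)=\int_{\hat Y}c(T)$.

\subsection{Quadric sections}\label{ss:quadrics}
Fix a point $x\in\Pbb^N$, $N\ge1$. From now on $Q$ is a general quadric
hypersurface, so that $x\notin Q$, and $Q_x$ is a general quadric
through~$x$. Here `general' means that each of the two lies in a dense open
subset of its own linear system, depending on the data under consideration.
The letter $S$ stands for either $Q$ or $Q_x$, and $q$ for its equation.

The quadrics through $x$ generate the ideal sheaf of $x$ twisted by
$\cO(2)$. They also embed $\Pbb^N\smallsetminus x$ in a projective space,
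since they define the Segre embedding of the graph of the projection
from~$x$. This is our reason for using quadrics rather than hyperplanes.

In the next two lemmas $Y\subseteq\Pbb^N$ is a closed subvariety of
dimension $d\ge1$, and $Y'$ is the closure of $(Y\cap S)\smallsetminus x$,
with its reduced structure.

\begin{lemma}\label{lem:model}
Let $(\pi\colon\hat Y\to Y,\,T)$ be a model on which $E=\pi^{-1}(x)$ is
Cartier. Set $R=\pi^*Q$ if $S=Q$, and $R=\pi^*Q_x-E$ if $S=Q_x$. Then
$R\to Y'$ is a model, whose bundle $T'$ is given by an exact sequence
\[
0\longrightarrow T'\longrightarrow T|_R\overset{dq}{\longrightarrow}
\pi^*\cO(2)|_R\longrightarrow0\,.
\]
Any effective Cartier divisor on $\hat Y$ fixed in advance restricts to a
Cartier divisor on $R$.
\end{lemma}

\begin{proof}
The divisor $R$ is a general member of a base-point-free linear system. So it
is reduced (Bertini, \cite[Th\'eor\`eme~6.3]{Jou83}), and has no component
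inside a prescribed proper closed subset of $\hat Y$. This gives the last
assertion and shows that $R\to Y'$ is birational.

We check that $dq$ is surjective. For $z\in\hat Y\smallsetminus E$, the
equations $q(\pi(z))=0$ and $dq|_{T_z}=0$ impose $d+1$ independent linear
conditions on $q$, because the linear system is an embedding near $\pi(z)$.
For $S=Q_x$ and $z\in E$, the equation $dq|_{T_z}=0$ imposes $d$ independent
conditions. Since $\dim\hat Y=d$ and $\dim E\le d-1$, a general $q$ satisfies
these equations at no point~$z$. Hence the kernel $T'$ is a subbundle, and it
agrees generically with the tangent bundle of~$Y'$.
\end{proof}

\begin{lemma}[{cf.~\cite[Lemma~1.1]{PP95}}]\label{lem:slice}
The functions $\Eu_{Y'}$ and $\Eu_Y$ agree on $S\smallsetminus x$.
\end{lemma}

\begin{proof}
Away from the singular locus of $Y$ this is Bertini's theorem. By noetherian
induction, it is enough to show that every subvariety $W\subsetneq Y$ has a
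dense open subset $W^\circ$ such that, for general $S$, the two functions
agree on $W':=(W^\circ\cap S)\smallsetminus x$.

Take a model on which $E$ and $D=\pi^{-1}(W)$ are Cartier, and let $W^\circ$
be a smooth dense open subset of $W$ over which $D$ is flat. For
$y\in W^\circ$, flatness shows that the fiber $F=\pi^{-1}(y)$ is regularly
embedded in $D$ with trivial normal bundle. Therefore
$s(F,\hat Y)=(1+D)^{-1}\cap[F]$, and
\[
\Eu_Y(y)=\int c(T)(1+D)^{-1}\cap[F]\,.
\]
For $y\in W'$ the same computation applies to the model $R\to Y'$. Indeed,
$W'$ is smooth by Bertini, and near $F$ the Cartier divisor $D|_R$ is
$\pi^{-1}(W')$, which is flat over $W'$ with the same fiber~$F$. So
$\Eu_{Y'}(y)$ is given by the same integral, with $T'$ in place of~$T$. These
two bundles have the same Chern class on $F$, since $\pi^*\cO(2)$ is trivial
there.
\end{proof}

We can now compute the coefficient $e_x:=e_{\{x\}}$ of a point.

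\begin{prop}\label{prop:jump}
For every $\varphi\in\conF(\Pbb^N)$,
\[
e_x(\varphi)=\chi(Q_x,\varphi)-\chi(Q,\varphi)\,.
\]
\end{prop}

\begin{proof}
By linearity we may take $\varphi=\Eu_Y$. If $Y$ is a point, both sides are
$1$ when $Y=\{x\}$ and $0$ otherwise. If $\dim Y\ge1$, we must show that the
right-hand side vanishes. Take a model as in Lemma~\ref{lem:model} and let
$H=c_1(\pi^*\cO(2))$. Lemma~\ref{lem:slice}, followed by
\eqref{eq:punctured} for the model $R\to Y'$, gives
\[
\chi(S\smallsetminus x,\Eu_Y)=\int_R\frac{c(T')}{1+E}
=\int_{\hat Y}\frac{c(T)\,R}{(1+H)(1+E)}\,.
\]
The class of $R$ is $H$ for $S=Q$ and $H-E$ for $S=Q_x$. As $H\cdot E=0$,
subtraction yields
\[
\chi(Q,\Eu_Y)-\chi(Q_x\smallsetminus x,\Eu_Y)
=\int_{\hat Y}\frac{c(T)\,E}{1+E}=\Eu_Y(x)\,.
\]
That is, $\chi(Q,\Eu_Y)=\chi(Q_x,\Eu_Y)$.
\end{proof}

\section{Affine embeddings; proof of the main theorem}\label{sec:affine}

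\subsection{Betti numbers of quadric sections}\label{ss:betti}
Homology is taken with rational coefficients. We use two classical facts.
\begin{enumerate}
\item[(L)] {\em The Lefschetz theorem\/} (\cite{HL85},
\cite[Part~II, \S\S1.1--1.2]{GM88}; see also Remark~\ref{rmk:lefschetz}). If
$U$ is a smooth locally closed subset of a projective space, of pure
dimension $n$, and $L$ is a general hyperplane, then $b_i(U\cap L)=b_i(U)$
for $i<n-1$.
\item[(AF)] {\em The Andreotti-Frankel index bound\/} (\cite{AF59},
\cite[Theorem~6.6 and proof of Theorem~7.2]{Mil63}). If $M\subseteq\C^m$ is
a closed complex submanifold of pure dimension $k$, then for almost all
$p\in\C^m$ the proper function $|z-p|^2$ is a Morse function on $M$, and its
critical points have index at most $k$. In particular $b_i(M)=0$ for $i>k$.
\end{enumerate}

\begin{prop}\label{prop:betti}
Let $U\subseteq\Pbb^N$ be a smooth, affine, locally closed subset of pure
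dimension $n\ge1$, and let $x\in\Pbb^N\smallsetminus U$. Then
\[
(-1)^ne_x(\one_U)=b_{n-1}(U\cap Q)-b_{n-1}(U\cap Q_x)\ge0\,.
\]
\end{prop}

\begin{proof}
Since $x\notin U$, each of $U\cap Q$ and $U\cap Q_x$ is a general hyperplane
section of $U$ in some projective embedding. Both are smooth and affine, of
pure dimension $n-1$. Their Betti numbers agree in degrees less than $n-1$
by~(L), and vanish in degrees greater than $n-1$ by~(AF). So the equality
follows from Proposition~\ref{prop:jump}.

The left-hand side does not depend on the quadrics, so it suffices to prove
the inequality for one general pair. Let $q_0$ and $q_1$ be equations of
$Q_x$ and $Q$, and set $U_t=U\cap\{q_0+tq_1=0\}$. All but finitely many
members of this pencil lie in the open set of general quadrics; choose a
sequence $t_j\to0$ of parameters of such members. Embed $U$ as a closed
subset of $\C^m$. By~(AF) there is a point $p$ such that $\rho=|z-p|^2$ is a
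Morse function on every $U_{t_j}$, with indices at most $n-1$.

Let $B=\{\rho\le r\}$, where $r$ is a regular value of $\rho|_U$ and of
$\rho|_{U_0}$, so large that $H_{n-1}(U_0\cap B)$ surjects onto the
finite-dimensional space $H_{n-1}(U_0)$. The section $q_0$ of $\cO(2)$
vanishes transversally on the compact manifold $U\cap B$ and on its boundary.
For small $t$ the same is then true of $q_0+tq_1$, and $U_t\cap B$ is
diffeomorphic to $U_0\cap B$ by Ehresmann's theorem. Take $t=t_j$ this
small. By Morse theory, $U_t$ is obtained from $U_t\cap B$, up to homotopy,
by attaching cells of dimension at most $n-1$. Hence
$H_n(U_t,U_t\cap B)=0$, so that $H_{n-1}(U_t\cap B)$ injects into
$H_{n-1}(U_t)$. We conclude that
\[
b_{n-1}(U_0)\le b_{n-1}(U_0\cap B)=b_{n-1}(U_t\cap B)\le b_{n-1}(U_t)\,.
\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}
We first determine the signs of the remaining coefficients.

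\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Choose an affine open set $\Omega\subseteq Z$ meeting $Y$, and a closed
embedding of $\Omega$ in $\A^N\subseteq\Pbb^N$. The set $U\cap\Omega$ is
affine by hypothesis. By~\eqref{eq:local}, $e_Y(\one_U)$ is the coefficient
of the closure of $Y\cap\Omega$ in $\one_{U\cap\Omega}\in\conF(\Pbb^N)$. So we
may assume that $Z=\Pbb^N$ and that $U$ is affine.

We use induction on $n$, the case $n=0$ being clear. Let $n\ge1$ and
$e_Y(\one_U)\ne0$. Suppose first that $Y=\{x\}$. Then $x\notin U$
by~\eqref{eq:local}, since $\one_U=\Eu_{\overline U}$ in a neighborhood
of~$U$. So Proposition~\ref{prop:betti} gives the result.

Suppose now that $\dim Y\ge1$. Applying Lemma~\ref{lem:slice} with $S=Q$ to
each of the finitely many terms in the expansion of $\one_U$, we obtain
\[
\one_{U\cap Q}=\sum_{\dim V\ge1}e_V(\one_U)\,\Eu_{V\cap Q}\,.
\]
Let $Y_1$ be a component of the nonempty set $Y\cap Q$. It is not a component
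of $V\cap Q$ for any other $V$ occurring in the sum: such a $V$ would have
the dimension of $Y$, and then $\dim(V\cap Y\cap Q)<\dim Y-1$. Therefore
$e_Y(\one_U)=e_{Y_1}(\one_{U\cap Q})$. Since $U\cap Q$ is smooth and affine of
pure dimension $n-1$, and $\dim Y_1=\dim Y-1$, the induction hypothesis gives
the required sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We use global generation as in \cite{AMSS22}, but directly on the Nash
blow-up $\nu\colon\tilde Z\to Z$. Let $\cN=\nu^*(TX|_Z)/\tilde T$, and let
$g\colon P\to\tilde Z$ be the bundle of lines in $\cN^*\oplus\cO$.
By~\eqref{eq:def}, the Whitney formula, and the definition of the Segre class
of a vector bundle \cite[\S3.1]{Ful84},
\[
(-1)^{\dim Z}\chsma(Z,X)=\nu_*\bigl(c(\cN^*)^{-1}\cap[\tilde Z]\bigr)
=\nu_*g_*\sum_{i\ge0}c_1(\cO_P(1))^i\cap[P]\,.
\]
The line bundle $\cO_P(1)$ is a quotient of the pull-back of $TX\oplus\cO$.
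So on every subvariety of $P$ it has a nonzero section, and capping with
$c_1(\cO_P(1))$ preserves classes of non-negative cycles. The right-hand side
is therefore represented by a non-negative cycle. This cycle is nonzero,
since its top-dimensional part is $[Z]$.

(b) Let $n=\dim U$. By linearity, in $A_*(Z)$ we have
\[
(-1)^n\chssm(U,X)=\sum_Y\bigl((-1)^{n-\dim Y}e_Y(\one_U)\bigr)\cdot
(-1)^{\dim Y}\chsma(Y,X)\,.
\]
The coefficients are non-negative by Theorem~\ref{thm:signs}, and the
coefficient of $Y=\overline U$ is~$1$. Each class $(-1)^{\dim Y}\chsma(Y,X)$
is effective by~(a), and hence so is the sum.
\end{proof}

\begin{remark}
The last step applies to any nonzero $\varphi$ with
$(-1)^{\dim Y}e_Y(\varphi)\ge0$ for all~$Y$, that is, with effective
characteristic cycle. It shows that $\check s_*(\varphi,X)$ is effective,
which is \cite[Theorem~2.2]{AMSS22}. We do not reprove the fact, used in
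further applications in \cite{AMSS22}, that the functions attached to
arbitrary perverse sheaves satisfy this sign condition.
\end{remark}

\begin{remark}\label{rmk:lefschetz}
The references given for (L) treat homotopy groups. The statement on Betti
numbers has a short proof which needs no stratified Morse theory; the idea is
Beilinson's, cf.~\cite[Chapter~2]{HMS17}. Let
$\partial U=\overline U\smallsetminus U$, and take a resolution
$f\colon M\to\overline U$ which is an isomorphism over $U$ and for which
$D=f^{-1}(\partial U)$ has simple normal crossings. For a general hyperplane
$L$, the same holds for $D\cup L'$, where $L'=f^{-1}(L)$. Poincar\'e duality
and excision give
\[
H_i(U,U\cap L)\cong H^{2n-i}(M\smallsetminus L',D\smallsetminus L')
\cong H^{2n-i}(\overline U\smallsetminus L,\partial U\smallsetminus L)\,.
\]
The sets $\overline U\smallsetminus L$ and $\partial U\smallsetminus L$ are
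affine, so their cohomology vanishes above their dimensions, which are $n$
and at most $n-1$. Thus $H_i(U,U\cap L)=0$ for $i<n$, and (L) follows.
\end{remark}

\begin{example}
Let $U\subseteq\Pbb^2$ be the complement of the coordinate triangle, and let
$x$ be a vertex. Then $U\cap Q$ is a smooth conic minus six points, and
$U\cap Q_x$ is a smooth conic minus five points. Formula \eqref{eq:key} gives
$e_x(\one_U)=5-4=1$, in agreement with inclusion-exclusion.

For the non-affine set $U=\Pbb^2\smallsetminus x$, on the other hand,
$e_x(\one_U)=-1$ and $\chssm(U,\Pbb^2)=[\Pbb^2]-[x]$ is not effective. Both
(L) and the results of \S\ref{sec:euler} still apply to this~$U$. What fails
is the Morse argument in Proposition~\ref{prop:betti}, which requires a closed
embedding of $U$ in $\C^m$.
\end{example}

\end{document}
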